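\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tr}{\mathrm{tr}}

\title{Learning and refuting noisy constraints on trees and orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exponent of the sample complexity of efficient agnostic learning for hierarchical clusterings, phylogenies and rankings. For every type of query about a constant number of the $n$ items, we give a polynomial-time learner that uses $\widetilde O(n^{d/2}/\eps^2)$ examples from an arbitrary distribution and comes within $\eps$ of the best tree. Here $d\ge2$ is a degree attached to the query. Under the standard noisy XOR assumption, the exponent $d/2$ cannot be lowered. The answer is $n^{3/2}$ for rooted triplets, $n^2$ for quartets and $n^{k/2}$ for the best of $k$ alternatives, although $O(n\log n)$ examples suffice statistically in each case.

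\smallskip
The same semidefinite program strongly refutes semi-random and smoothed CSPs over trees and orders with $\widetilde O(n^{d/2})$ constraints. Such a bound was known for ordering CSPs on random hypergraphs. Our proof writes every tree, however deep, as a combination of rank-one sign tensors of polylogarithmic total weight. We then bound the Rademacher complexity of a relaxation of these tensors on an arbitrary hypergraph.
\end{abstract}

\tableofcontents

\section{Introduction}

Trees and orders are often inferred from answers to small queries. A \emph{triplet} query in hierarchical clustering asks which of three items splits off first \cite{ASSU81}. A \emph{quartet} query in phylogenetics asks how four species pair up \cite{Ste92}. A ranking query asks which of $k$ alternatives is best. In practice the answers are inconsistent, and the queries that one gets to see are far from uniform.

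The model for this situation is distribution-free \emph{agnostic learning}. We receive labeled queries about $n$ items from an unknown distribution. We must predict new labels almost as well as the best tree does. There are only $2^{O(n\log n)}$ trees, so $O(n\log n/\eps^2)$ examples suffice if time is not limited. Avdiukhin et al.\ \cite{AYV23} showed that a near-linear number is also necessary.

Much less is known about efficient learners. Assuming the Unique Games Conjecture, one cannot find a tree or an order that beats a suitable random guess, even on nearly consistent data \cite{GHM11,CM23}. An efficient learner must therefore be allowed to output a predictor of some other kind. For pairwise comparisons, Hazan, Kale and Shalev-Shwartz \cite{HKS12} gave such a learner with $\widetilde O(n)$ examples. For triplets, treating each query separately takes $O(n^3)$ examples. If one item of each query is an anchor against which the other two are compared, a pairwise learner for each anchor takes $\widetilde O(n^2)$. We know of no better bound, and of no lower bound that separates efficient learners from inefficient ones on this problem.

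A closely related task is \emph{refutation}: given randomly labeled constraints, certify that no tree or order fits them well. For Boolean CSPs, the known algorithms work equally well when the constraint hypergraph is random \cite{AOW15} and when an adversary chooses it \cite{AGK21,GKM22}. For ordering CSPs, Yu \cite{Yu26} recently treated random hypergraphs. Arbitrary hypergraphs, which are the ones that matter for distribution-free learning, are not covered by that work. Neither are trees.

\subsection{Our results}

We handle trees and orders together. A \emph{hierarchy} on $[n]$ is a rooted binary tree with leaf set $[n]$ in which each internal node has a left and a right child. A $k$-tuple $e$ of distinct items induces a hierarchy $\tau[e]$ on the \emph{roles} $1,\dots,k$, which we call its \emph{shape}. Let $\cS_k$ be the set of shapes. A \emph{query type} is a map $h:\cS_k\to\cY$ to a finite set of labels. Ranking queries look only at the left-to-right order of the leaves, while triplets and quartets ignore it.

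The \emph{degree} of $P:\cS_k\to\R$ is the least $d$ such that $P$ is a sum of functions that each depend on the shape of at most $d$ roles. The degree of $h$ is the largest degree of an indicator $\one[h=y]$. For a distribution on pairs $(e,y)$, let $\opt=\min_\tau\Pr[h(\tau[e])\ne y]$. Throughout, $k$ and $h$ are fixed.

\begin{theorem}[Main]\label{thm:learn}
Let $h$ have degree at most $d$, where $d\ge2$. There is a polynomial-time algorithm that takes
\[
m=O\!\left(\frac{n^{d/2}(\log n)^{14k+2}+\log(1/\delta)}{\eps^2}\right)
\]
examples from any distribution and, with probability at least $1-\delta$, outputs an efficiently computable randomized predictor with error at most $\opt+\eps$.
\end{theorem}

The exponent is optimal for every query type of degree at least three.

\begin{theorem}\label{thm:hard}
Let $h$ have degree $d\ge3$, and suppose that noisy $d$-XOR is hard below $n^{d/2}$ samples (Assumption~\ref{ass:xor}). There is a constant $\eps>0$ such that, for every $c>0$, no polynomial-time learner reaches error $\opt+\eps$ with probability $2/3$ on every distribution using $n^{d/2-c}$ examples.
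\end{theorem}

The degrees in the following table are computed in Section~\ref{sec:examples}.

\begin{center}
\begin{tabular}{lcc}
query & degree & examples for polynomial time\\\hline
cyclic order of three items & $2$ & $n$\\
which of three items lies in the middle & $3$ & $n^{3/2}$\\
rooted triplet & $3$ & $n^{3/2}$\\
unrooted quartet & $4$ & $n^{2}$\\
best of $k$ items & $k$ & $n^{k/2}$
\end{tabular}
\end{center}

Consistent triplets can be fitted in polynomial time \cite{ASSU81}, so without noise $O(n\log n)$ examples suffice. The gap for triplets is thus caused by noise alone.

\medskip\noindent\textbf{Refutation on arbitrary hypergraphs.}
An instance for a predicate $P:\cS_k\to\{0,1\}$ is a list of $m$ tuples $e_s$ together with permutations $\pi_s$ of the roles. Its value is $\max_\tau\frac1m\sum_sP(\pi_s\tau[e_s])$. In a \emph{semi-random} instance the tuples are arbitrary and the $\pi_s$ are independent and uniform. In a \emph{$p$-smoothed} instance the $\pi_s$ are arbitrary too, and then each is redrawn uniformly with probability $p$, independently.

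Put $\alpha(P)=\max_\sigma\E_\pi P(\pi\sigma)$. This is $1/3$ for triplets and quartets. For an \emph{ordering predicate}, one that depends only on the left-to-right order, it is the fraction of orders that satisfy $P$. In that case we also let $\alpha_t(P)$ be the maximum of $\E P$ over distributions on orders of $[k]$ that are uniform on every set of $t$ roles.

\begin{theorem}\label{thm:refute}
Let $P$ have degree at most $d$, where $d\ge2$. There is a polynomial-time algorithm that always outputs an upper bound on the value of its input. With probability at least $1-1/n$, its output is at most
\begin{enumerate}
\item $\alpha(P)+\eps$ on a semi-random instance with $m\ge\widetilde O(n^{d/2}/\eps^2)$;
\item $1-p(1-\alpha(P))+\eps$ on a $p$-smoothed instance with $m\ge\widetilde O(n^{d/2}/\eps^2)$;
\item $\alpha_t(P)+\eps$ on a semi-random instance with $m\ge\widetilde O(n^{t/2}/\eps^2)$, if $P$ is an ordering predicate and $2\le t\le k$.
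\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
Let $P$ and $d$ be as above and let $2d\le\ell\le n$. There is an algorithm running in time $n^{O(\ell)}$ that, with high probability, certifies value at most $\alpha(P)+\eps$ for a semi-random instance with
\[
n\,(n/\ell)^{d/2-1}\,\mathrm{poly}((\log n)/\eps)\le m\le \mathrm{poly}(n).
\]
\end{theorem}

For ordering predicates our degree equals the coordinate degree used in \cite{Yu26}. So Theorem~\ref{thm:refute}(1) and Theorem~\ref{thm:tradeoff} extend Yu's bounds to every hypergraph, at the price of more logarithms and, in the trade-off, a worse power of $\eps$. Yu's low-degree lower bound indicates that this trade-off is best possible.

Several questions remain. We have not tried to minimize the power of $\log n$, and we do not know whether the third bound in Theorem~\ref{thm:refute} is tight. It would also be interesting to know how few examples suffice if error $O(\opt)+\eps$ is acceptable.

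\subsection{Related works}

The semi-random model for refutation goes back to Feige \cite{Fei07}. Abascal, Guruswami and Kothari \cite{AGK21} strongly refuted semi-random Boolean $k$-XOR with $\widetilde O(n^{k/2})$ constraints. Guruswami, Kothari and Manohar \cite{GKM22} added smoothed instances and the subexponential trade-off. Hsieh, Kothari and Mohanty \cite{HKM23} simplified the analysis by reweighting rows and columns. Chan, d'Orsi and Xu \cite{CDX26} studied random CSPs without literals.

Our Lemma~\ref{lem:rad} is a version of the XOR bound of \cite{AGK21} for a convex set of predictors. It uses their Cauchy--Schwarz step, their sum of independent Kronecker products and their butterfly degrees, together with the reweighting of \cite{HKM23}. We do not claim the XOR threshold as new. The duality argument behind Theorem~\ref{thm:refute}(3) follows \cite{AOW15}.

Barak and Moitra \cite{BM16} learned low-rank tensors from uniformly random entries by bounding the Rademacher complexity of a semidefinite relaxation. We use the same strategy. Daniely, Linial and Shalev-Shwartz \cite{DLS13} showed how hardness of random CSPs yields sample lower bounds for improper learners, and Theorem~\ref{thm:hard} is a reduction of that kind.

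The low-norm decomposition of an order is standard, and it underlies \cite{HKS12}. Yu \cite{Yu26} also decomposes orders in order to apply spectral methods, and uses a M\"obius expansion of ordering predicates. Lemma~\ref{lem:expand} extends that expansion to trees. To decompose a tree we use the heavy paths of Sleator and Tarjan \cite{ST83}.

\section{Overview of our approach}

We describe the argument for triplets. A tree $\tau$ defines a tensor $R_\tau(a,b,c)$, equal to $1$ if $c$ splits off before $a$ and $b$ separate, and to $0$ otherwise. We look for a convex set that contains every $R_\tau$, admits efficient optimization, and does not correlate with random signs on any list of $\widetilde O(n^{3/2})$ triples.

\subsection{From trees to sign tensors}

If each item is given one of a constant number of labels, a Fourier expansion reduces any constraint to XOR. Rounding a tree to a constant number of clusters works for uniformly random triples, because few of them meet a cluster twice. It fails here. An adversary can put all the triples inside tiny subtrees, at many different depths.

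We use two facts instead. First, an equality test $\one[f(a)=g(b)]$ is an average of rank-one sign matrices, whatever the size of the range of $f$ and $g$. Second, a path from the root meets only $O(\log n)$ heavy paths. Once we know which of them contains the common ancestor of $a$ and $b$, the triplet is decided by a few equalities and comparisons. Each comparison is a sum of $O(\log n)$ equalities. Hence $R_\tau$ is a combination of rank-one sign tensors of total weight $O(\log^3n)$. We never have to find this combination. It only has to exist.

\subsection{Relaxing the sign tensors}

A refutation algorithm for XOR is not yet a learner, since it need not come with a convex set of predictors. So we write down a small semidefinite program whose constraints are exactly the ones that the Cauchy--Schwarz argument uses.

After grouping the triples by their first item and squaring, we must bound a sum $\sum_gB_g\otimes B'_g$ of independent random matrices. Its variance is controlled by rescaling rows and columns by their butterfly degrees. A single summand can still be large if some item occurs very often within one group. In \cite{AGK21} such items are moved to a separate $2$-XOR instance. We instead normalize each triple by the larger of its two degrees within the group. Every summand is then small, and the dependence on $\eps$ is $1/\eps^2$.

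\subsection{Why the degree is the right parameter}

Each item can either stay in its place or be moved outside the tree. Alternating sums over these choices expand any query into terms on at most $d$ roles, which gives the upper bound. If a term on $d$ roles is nonzero, we let a hidden bit make the choice for each item. The query then correlates with the parity of $d$ hidden bits, which gives the lower bound.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $\cS(U)$ is the set of hierarchies on $U$, and $\cS(\emptyset)$ has one element. The restriction $\tau|_U$ is obtained by deleting the leaves outside $U$, discarding empty subtrees and suppressing nodes with one child.
\item For $T\subseteq[k]$, $e_T$ is the corresponding subtuple of $e$. We identify $\cS(T)$ with $\cS_{|T|}$ through the increasing bijection, so that $\tau[e]|_T=\tau[e_T]$.
\item For $U\subseteq[k]$ and $\rho\in\cS(U)$, the shape $\rho^+\in\cS_k$ is obtained by adding the missing roles in increasing order, each as the right child of a new root. If $U$ is empty, role $1$ starts the tree.
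\item For $F:[n]^r\to\R$, $\nu(F)$ is the least value of $\sum_j|c_j|$ over all expansions $F=\sum_jc_j\,x^{j,1}\otimes\dots\otimes x^{j,r}$ with $x^{j,i}\in\{\pm1\}^n$. This is a norm. It is submultiplicative under entrywise products, and adding a dummy argument does not increase it.
\item $\|M\|$ is the spectral norm. The symbols $\xi_s,\xi'_s$ denote independent uniform signs. We set $\lambda=\lfloor\log_2n\rfloor+1$ and $\beta=(2\lambda)^{7k}$.
\end{itemize}
As usual, we suppress the exponentially small numerical error incurred in solving a semidefinite program.

\begin{lemma}\label{lem:expand}
For $P:\cS_k\to\R$, $T\subseteq[k]$ and $\rho\in\cS(T)$, define
\[
P_T(\rho)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\,P\big((\rho|_U)^+\big).
\]
Then $P(\sigma)=\sum_TP_T(\sigma|_T)$ and $|P_T|\le2^{|T|}\max|P|$. If $P\ne0$, its degree is the largest $|T|$ with $P_T\not\equiv0$.
\end{lemma}
\begin{proof}
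The identity is M\"obius inversion for $U\mapsto P((\sigma|_U)^+)$, evaluated at $U=[k]$. It shows that the degree is at most the stated maximum. The size bound is immediate.

Conversely, suppose that $P(\sigma)$ depends only on $\sigma|_R$, and take $j\in T\setminus R$. The restriction of $(\rho|_U)^+$ to $R$ consists of $\rho|_{U\cap R}$ with the roles of $R\setminus U$ added in increasing order. It does not change when $j$ is added to or removed from $U$. So the terms of $P_T(\rho)$ cancel in pairs. By linearity, $P_T\equiv0$ whenever $|T|$ exceeds the degree.
\end{proof}

We need two matrix inequalities and, for Theorem~\ref{thm:tradeoff} only, one result on XOR.

\begin{fact}[\cite{Tro12}]\label{fact:series}
Let $A_s$ be fixed $N\times N$ matrices with $\|\sum_sA_sA_s^\top\|\le1$ and $\|\sum_sA_s^\top A_s\|\le1$. Then $\Pr[\|\sum_s\xi_sA_s\|\ge a]\le2Ne^{-a^2/2}$ for all $a\ge0$.
\end{fact}

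\begin{fact}[\cite{Tro16}]\label{fact:sum}
Let $Q_g$ be independent mean-zero $D\times D$ matrices. Let $v$ be an upper bound on both $\|\sum_g\E Q_gQ_g^\top\|$ and $\|\sum_g\E Q_g^\top Q_g\|$, and let $L^2=\E\max_g\|Q_g\|^2$. Then
\[
\E\Big\|\sum_gQ_g\Big\|=O\big(\sqrt{v\log(2D)}+L\log(2D)\big).
\]
\end{fact}

\begin{fact}[\cite{GKM22}]\label{fact:gkm}
Fix $r\ge2$ and let $2r\le\ell\le n$. Consider $\phi(x)=\frac1m\sum_sb_s\prod_{i\in C_s}x_i$, where the $C_s$ are $r$-subsets of $[n]$, possibly repeated, and $b_s\in[-1,1]$. There is an algorithm running in time $n^{O(\ell)}$ that outputs an upper bound on $\max_{x\in\{\pm1\}^n}\phi(x)$. If the $b_s$ are independent with mean zero and $n(n/\ell)^{r/2-1}\mathrm{poly}((\log n)/\eps)\le m\le\mathrm{poly}(n)$, then the output is at most $\eps$ with high probability.
\end{fact}

\section{Reduction to Uniform Convergence}

We first relax the rank-one sign tensors.

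\begin{definition}
For finite sets $I,U,V$, let $K(I,U,V)$ be the set of $\gamma\in\R^{I\times U\times V}$ for which there are unit vectors $a_i,\ b_{uv},\ c_{uu'},\ c'_{vv'}$ satisfying, for all indices,
\[
\gamma_{iuv}=\langle a_i,b_{uv}\rangle,\qquad
\langle b_{uv},b_{u'v'}\rangle=\langle c_{uu'},c'_{vv'}\rangle .
\]
For $r\ge2$ we define $K_r\subseteq\R^{[n]^r}$ by taking $U=V=[n]^{\lfloor r/2\rfloor}$, with $I=[n]$ if $r$ is odd and $|I|=1$ if $r$ is even.
\end{definition}

The set $K(I,U,V)$ is convex and symmetric about the origin. It contains $x\otimes y\otimes z$ for all sign vectors $x,y,z$: take $a_i=x_i$, $b_{uv}=y_uz_v$, $c_{uu'}=y_uy_{u'}$ and $c'_{vv'}=z_vz_{v'}$. Hence $\nu(F)\le1$ implies $F\in K_r$.

\begin{definition}
A point $\mu$ of the relaxation $\cR$ assigns a distribution $\mu_e$ on $\cS_r$ to every tuple $e$ of $r$ distinct items, $1\le r\le k$, subject to two conditions.
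\begin{enumerate}
\item If $e$ is a $k$-tuple, $\sigma\sim\mu_e$ and $\emptyset\ne T\subseteq[k]$, then $\sigma|_T\sim\mu_{e_T}$.
\item For each $2\le r\le k$ and $\rho\in\cS_r$, there is $\gamma^\rho\in K_r$ such that $\mu_e(\rho)=\beta\,\gamma^\rho_e$ for every $r$-tuple $e$ of distinct items.
\end{enumerate}
\end{definition}

Given $k$-tuples $e_s$ and payoffs $P_s:\cS_k\to\R$ for $s\in[m]$, we write
\[
\val(\mu)=\frac1m\sum_{s=1}^m\E_{\sigma\sim\mu_{e_s}}P_s(\sigma).
\]
Maximizing this over $\cR$ is a semidefinite program of size $n^{O(k)}$. The next theorem contains everything we need to know about it.

\begin{theorem}[Uniform convergence]\label{thm:uniform}
For every hierarchy $\tau$, the point masses $\mu_e=\delta_{\tau[e]}$ form a point of $\cR$.

Moreover, let $(e_s,P_s)$, $s\in[m]$, be independent random pairs, not necessarily identically distributed. Suppose that each $P_s:\cS_k\to[0,1]$ has degree at most $d$, where $d\ge2$. Write $\overline{\val}(\mu)=\E\,\val(\mu)$ for fixed $\mu$. Then, with probability at least $1-\delta$,
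\[
\sup_{\mu\in\cR}\big|\val(\mu)-\overline{\val}(\mu)\big|
\le C_k(\log n)^{7k+1}\sqrt{\frac{n^{d/2}}m}+\sqrt{\frac{\ln(1/\delta)}{2m}} .
\]
\end{theorem}

We prove it in Section~\ref{sec:uniform}. Here we derive the learning and refutation results from it.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{algorithm}[Learning a hierarchy]\label{alg:learn}\mbox{}
\begin{description}
\item[Given:] Examples $(e_s,y_s)$ for $s\in[m]$.
\item[Output:] A randomized predictor.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Set $P_s(\sigma)=\one[h(\sigma)=y_s]$ and find $\hat\mu\in\cR$ maximizing $\val$.
\item Return the predictor that, on input $e$, draws $\sigma\sim\hat\mu_e$ and answers $h(\sigma)$.
\end{enumerate}
\end{description}
\end{algorithm}
\end{minipage}}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
The examples are identically distributed, so the predictor built from $\mu$ is correct with probability exactly $\overline{\val}(\mu)$. For the stated $m$, the deviation in Theorem~\ref{thm:uniform} is at most $\eps/2$. Let $\mu^*\in\cR$ come from an optimal hierarchy. Then
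\[
\overline{\val}(\hat\mu)\ge\val(\hat\mu)-\eps/2\ge\val(\mu^*)-\eps/2\ge1-\opt-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refute}]
Put $P_s(\sigma)=P(\pi_s\sigma)$ and output $\max_{\mu\in\cR}\val(\mu)$. This is an upper bound on the value because $\cR$ contains every hierarchy. Permuting the roles preserves the degree.

For every shape $\sigma$, the expectation of $P_s(\sigma)$ is at most $\alpha(P)$ in the semi-random model and at most $1-p+p\,\alpha(P)$ in the smoothed model. Each $\mu_{e_s}$ is a probability distribution, so the same bounds hold for $\overline{\val}(\mu)$. Theorem~\ref{thm:uniform} with $\delta=1/n$ gives the first two claims.

For the third, $\alpha_t(P)$ is the value of a linear program whose constraints fix the probability of each order on each set of $t$ roles. Its dual provides a function $Q\ge P$ that is a linear combination of the indicators of those events and has mean $\alpha_t(P)$ over a uniform order. Thus $Q$ is nonnegative, has degree at most $t$, and is bounded by a constant depending only on $P$ and $t$. Replacing $P$ by $Q$ can only increase $\val(\mu)$, and it makes $\overline{\val}(\mu)$ equal to $\alpha_t(P)$. Now apply Theorem~\ref{thm:uniform} to $Q/\max(1,\max Q)$.
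\end{proof}

\section{Uniform Convergence for the Relaxation}\label{sec:uniform}

Theorem~\ref{thm:uniform} rests on two lemmas, one about trees and one about random signs.

\begin{lemma}\label{lem:tree}
Let $\tau$ be a hierarchy on $[n]$, let $2\le r\le k$ and let $\rho\in\cS_r$. There is $F:[n]^r\to\R$ with $\nu(F)\le\beta$ such that $F(e)=\one[\tau[e]=\rho]$ for every tuple $e$ of distinct items.
\end{lemma}

\begin{lemma}\label{lem:rad}
Let $|I|=q$ and $|U|=|V|=N$. For every list of $m$ triples $(i_s,u_s,v_s)$, with repetitions allowed,
\[
\E\sup_{\gamma\in K(I,U,V)}\sum_{s=1}^m\xi_s\gamma_{i_su_sv_s}
=O\Big(\log(2qN)\sqrt{m\,(q+N\sqrt q)}\Big).
\]
\end{lemma}

We first show how they combine, and then prove them in turn.

\subsection{Combining the two lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The point masses of a hierarchy clearly satisfy the first condition defining $\cR$. Lemma~\ref{lem:tree} gives the second, with $\gamma^\rho=F/\beta$.

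Changing one pair $(e_s,P_s)$ changes the supremum by at most $1/m$. By McDiarmid's inequality it therefore suffices to bound its expectation. By symmetrization, this is at most
\[
\frac2m\,\E\sup_{\mu\in\cR}\Big|\sum_s\xi_s\,\E_{\sigma\sim\mu_{e_s}}P_s(\sigma)\Big|.
\]
Condition on the pairs. By Lemma~\ref{lem:expand} and the first condition defining $\cR$,
\[
\E_{\sigma\sim\mu_{e_s}}P_s(\sigma)
=z_s+\sum_{2\le|T|\le d}\ \sum_{\rho\in\cS(T)}(P_s)_T(\rho)\,\mu_{(e_s)_T}(\rho).
\]
Here $z_s$ collects the terms with $|T|\le1$. It is $O_k(1)$ and does not depend on $\mu$, so it contributes $O_k(\sqrt m)$ to the expected signed sum.

There are $O_k(1)$ pairs $(T,\rho)$. Fix one and let $r=|T|$. Since $K_r$ is symmetric, this pair contributes at most
\[
\beta\,\E\sup_{\gamma\in K_r}\sum_s\xi_sw_s\gamma_{(e_s)_T},\qquad w_s=(P_s)_T(\rho)\in[-2^d,2^d].
\]
The expectation is convex in $w$ and unchanged by flipping the sign of any $w_s$. It is therefore largest when every $w_s$ equals $2^d$. For $K_r$ we have $q+N\sqrt q\le2n^{r/2}\le2n^{d/2}$. So Lemma~\ref{lem:rad} bounds the contribution by $O_k(\beta\log n\sqrt{mn^{d/2}})$. Summing over $(T,\rho)$ and multiplying by $2/m$ completes the proof.
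\end{proof}

\subsection{Hierarchies have small norm: Proof of Lemma~\ref{lem:tree}}

\noindent\textbf{Equalities.} Let $f,g$ map $[n]$ to a finite set, and let $\chi$ assign independent uniform signs to that set. Then $\one[f(a)=g(b)]=\E\,\chi(f(a))\chi(g(b))$. So an equality test has $\nu\le1$.

\medskip\noindent\textbf{Comparisons.} Let $f,g:[n]\to\{0,\dots,2^\lambda-1\}$. Looking at the most significant bit in which $f(a)$ and $g(b)$ differ gives
\[
\one[f(a)<g(b)]=\sum_{j=0}^{\lambda-1}\one\Big[\lfloor f(a)/2^j\rfloor\text{ is even and }\lfloor f(a)/2^j\rfloor+1=\lfloor g(b)/2^j\rfloor\Big].
\]
Each summand is an equality test, in which $a$ is sent to a dummy symbol when the parity is wrong. So a comparison has $\nu\le\lambda$.

\medskip\noindent\textbf{Triplets.} At each internal node of $\tau$, call the child with more leaves \emph{heavy}, breaking ties to the left, and call the other child \emph{light}. The edges to heavy children partition the nodes into paths. A step to a light child at least halves the number of leaves below. Hence the path from the root to a leaf $a$ meets at most $\lambda$ heavy paths.

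Let $H_t(a)$ be the $t$-th of these paths, and let $x_t(a)\in\{0,\dots,n-1\}$ be the depth of the last ancestor of $a$ on it, counting $a$ as its own ancestor. If there is no $t$-th path, let $H_t(a)$ be a symbol private to $a$ and put $x_t(a)=0$.

Take distinct leaves $a,b,c$. Let $v$ be the lowest common ancestor of $a$ and $b$, and suppose that it lies on $H_t(a)$. One of $a,b$ lies below the light child of $v$, and the other lies below the heavy child. Therefore
\[
H_t(a)=H_t(b),\qquad x_t(a)\ne x_t(b),\qquad \mathrm{depth}(v)=\min(x_t(a),x_t(b)).
\]
No other index satisfies the first two conditions. At smaller indices both $H$ and $x$ agree, and at larger indices the values of $H$ differ. Finally, $c$ lies below $v$ exactly when $H_t(c)=H_t(a)$ and $x_t(c)\ge\mathrm{depth}(v)$. So, on distinct leaves, the indicator that $c$ does not lie below $v$ equals
\begin{multline*}
R(a,b,c)=\sum_{t=1}^{\lambda}\one[H_t(a)=H_t(b)]\,\big(1-\one[x_t(a)=x_t(b)]\big)\\
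\times\Big(1-\one[H_t(c)=H_t(a)]\big(1-\one[x_t(c)<x_t(a)]\,\one[x_t(c)<x_t(b)]\big)\Big).
\end{multline*}
By submultiplicativity, $\nu(R)\le\lambda\cdot2\cdot(2+\lambda^2)\le(2\lambda)^3$.

\medskip\noindent\textbf{General shapes.} A shape in $\cS_r$ is determined by its left-to-right order and by the leaf sets of its $r-2$ internal nodes other than the root. The statement that $\tau[e]$ has the same order as $\rho$ is a product of $r-1$ comparisons of leaf positions.

Given the order, each of these leaf sets is an interval, say from $a$ to $b$. The interval is the leaf set of a node of $\tau[e]$ exactly when no leaf of $\tau[e]$ adjacent to it lies below the lowest common ancestor of $a$ and $b$. There are at most two adjacent leaves, so this is a product of at most two copies of $R$. Let $F$ be the product of all these tests. Then
\[
\nu(F)\le\lambda^{r-1}(2\lambda)^{6(r-2)}\le\beta.\qquad\qed
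\]

\subsection{Random signs on an arbitrary hypergraph: Proof of Lemma~\ref{lem:rad}}

If $m\le q$, the bound follows from $|\gamma_{iuv}|\le1$. So assume $m>q$, and put $\kappa=\lceil m/q\rceil\le2m/q$. Split the list into at most $2q$ \emph{groups} of size at most $\kappa$, in such a way that all triples in a group have the same first coordinate.

For a group $g$, let $D_g(u)$ be the number of its triples with second coordinate $u$, and let $D'_g(v)$ be the number with third coordinate $v$. We regard $D_g$ and $D'_g$ as diagonal matrices. Let $E_g$ consist of those $s\in g$ with
\begin{equation}\label{eq:orient}
D_g(u_s)\ge D'_g(v_s).
\end{equation}
We bound the part of the sum over $\bigcup_gE_g$. The rest is handled in the same way with $U$ and $V$ exchanged, since the definition of $K$ treats them alike. The degrees always refer to the whole group.

\medskip\noindent\textbf{Squaring.} For a matrix $M$ with rows indexed by $U^2$ and columns by $V^2$, define the norm
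\[
\Phi(M)=\sup\sum_{u,u',v,v'}M_{(u,u'),(v,v')}\langle c_{uu'},c'_{vv'}\rangle,
\]
where the supremum is over unit vectors. Let $A_s$ be the $U\times V$ matrix with a single $1$ in position $(u_s,v_s)$, and put
\[
M_0=\sum_g\ \sum_{\substack{s,s'\in E_g\\ s\ne s'}}\xi_s\xi_{s'}\,A_s\otimes A_{s'} .
\]
The vector $a_{i_s}$ is the same for all triples of a group. By Cauchy--Schwarz and the constraints defining $K$, every $\gamma\in K(I,U,V)$ satisfies
\begin{equation}\label{eq:cs}
\sum_g\sum_{s\in E_g}\xi_s\gamma_{i_su_sv_s}
\le\sqrt{2q}\,\Big(\sum_g\Big|\sum_{s\in E_g}\xi_sb_{u_sv_s}\Big|^2\Big)^{1/2}
\le\sqrt{2q\,(m+\Phi(M_0))}.
\end{equation}

\medskip\noindent\textbf{Decoupling.} Let
\[
B_g=\sum_{s\in E_g}\xi_sA_s,\qquad B'_g=\sum_{s\in E_g}\xi'_sA_s,\qquad M=\sum_gB_g\otimes B'_g .
\]
The standard decoupling argument gives
\begin{equation}\label{eq:dec}
\E\Phi(M_0)\le4\,\E\Phi(M).
\end{equation}
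Indeed, take a uniformly random $J\subseteq[m]$, and let $M_J$ be the part of $M_0$ with $s\in J$ and $s'\notin J$. Then $M_0=4\,\E_JM_J$. For fixed $J$, the matrix $M_J$ has the same distribution as the conditional expectation of $M$ given $(\xi_s)_{s\in J}$ and $(\xi'_{s'})_{s'\notin J}$. Two applications of Jensen's inequality give \eqref{eq:dec}.

\medskip\noindent\textbf{Reweighting.} Put $w=\kappa m/N^2$ and define the diagonal matrices
\[
W=w\,\mathrm{Id}+\sum_gD_g\otimes D_g,\qquad W'=w\,\mathrm{Id}+\sum_gD'_g\otimes D'_g .
\]
Both have trace $wN^2+\sum_g|g|^2\le2\kappa m$. Let $Q_g=W^{-1/2}(B_g\otimes B'_g)W'^{-1/2}$. Write the unit vectors in the definition of $\Phi$ as the rows of matrices $C$ and $C'$. Then $\|W^{1/2}C\|_F^2=\tr W$ and $\|W'^{1/2}C'\|_F^2=\tr W'$. Hence
\begin{equation}\label{eq:weight}
\Phi(M)\le2\kappa m\,\Big\|\sum_gQ_g\Big\|.
\end{equation}
The matrices $Q_g$ are independent and have mean zero. It remains to estimate the two parameters in Fact~\ref{fact:sum}.

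\begin{lemma}\label{lem:var}
Both $\|\sum_g\E Q_gQ_g^\top\|$ and $\|\sum_g\E Q_g^\top Q_g\|$ are at most $1/w$.
\end{lemma}
\begin{proof}
We have $\E B_gB_g^\top=\sum_{s\in E_g}A_sA_s^\top\preceq D_g$, and $B'_g$ is an independent copy of $B_g$. Since $W'\succeq w\,\mathrm{Id}$,
\[
\sum_g\E Q_gQ_g^\top\preceq\frac1w\,W^{-1/2}\Big(\sum_gD_g\otimes D_g\Big)W^{-1/2}\preceq\frac1w\,\mathrm{Id}.
\]
The second bound follows in the same way from $\E B_g^\top B_g\preceq D'_g$ and $W\succeq w\,\mathrm{Id}$.
\end{proof}

\begin{lemma}\label{lem:max}
$\E\max_g\|Q_g\|^2=O(\log^2(2qN)/w)$.
\end{lemma}
\begin{proof}
Let $S_g=\sum_{s\in E_g}\xi_sA_s/\sqrt{D_g(u_s)}$, so that $B_g=D_g^{1/2}S_g$. Define $S'_g$ from $\xi'$ in the same way. Since $W\succeq D_g\otimes D_g$ and $W'\succeq w\,\mathrm{Id}$,
\[
\|Q_g\|\le w^{-1/2}\,\|S_g\|\,\|S'_g\|.
\]
The two variance matrices of the series $S_g$ are diagonal. The entry of the first at $u$ is at most $D_g(u)/D_g(u)=1$. By \eqref{eq:orient}, the entry of the second at $v$ is
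\[
\sum_{s\in E_g:\,v_s=v}\frac1{D_g(u_s)}\le\sum_{s\in E_g:\,v_s=v}\frac1{D'_g(v)}\le1 .
\]
Let $\Lambda$ be the largest norm among the at most $4q$ matrices $S_g,S'_g$. Fact~\ref{fact:series} and a union bound give $\Pr[\Lambda\ge a]\le8qNe^{-a^2/2}$. Hence $\E\Lambda^4=O(\log^2(2qN))$, and the claim follows from $\max_g\|Q_g\|^2\le\Lambda^4/w$.
\end{proof}

Fact~\ref{fact:sum} with $D=N^2$ now gives $\E\|\sum_gQ_g\|=O(\log^2(2qN)/\sqrt w)$. Combining this with \eqref{eq:dec} and \eqref{eq:weight},
\[
\E\Phi(M_0)=O\big(\log^2(2qN)\,N\sqrt{\kappa m}\big)=O\big(\log^2(2qN)\,Nm/\sqrt q\big).
\]
Substituting into \eqref{eq:cs} and using the concavity of the square root proves Lemma~\ref{lem:rad}.\qed

\subsection{More time and fewer constraints: Proof of Theorem~\ref{thm:tradeoff}}

Put $P_s(\sigma)=P(\pi_s\sigma)$. For $|T|\le d$ and $\rho\in\cS(T)$, let
\[
b_s^{T,\rho}=2^{-d-1}\big((P_s)_T(\rho)-\E\,(P_s)_T(\rho)\big).
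\]
These numbers can be computed from the instance and lie in $[-1,1]$. For fixed $(T,\rho)$ they are independent and have mean zero. By Lemma~\ref{lem:expand}, every hierarchy $\tau$ satisfies
\[
\frac1m\sum_sP_s(\tau[e_s])\le\alpha(P)+2^{d+1}\sum_{T,\rho}\frac1m\sum_sb_s^{T,\rho}\,\one\big[\tau[(e_s)_T]=\rho\big].
\]

The terms with $|T|\le1$ do not depend on $\tau$. We compute them exactly, and by Hoeffding's inequality their total is at most $\eps/2$ with high probability.

Now let $2\le|T|\le d$. By Lemma~\ref{lem:tree}, the average over $s$ is at most $\beta$ times the maximum of
\[
\frac1m\sum_sb_s^{T,\rho}\prod_{j\in T}x^{(j)}_{(e_s)_j}
\]
over sign vectors $x^{(j)}\in\{\pm1\}^n$, $j\in T$. No absolute value is needed, because negating one vector negates the sum. This is a polynomial of the form in Fact~\ref{fact:gkm} in $|T|n$ variables. Apply that algorithm to each of the $O_k(1)$ polynomials with accuracy $\eps/(C_k\beta)$, for a large enough constant $C_k$. Since $\ell\le n$ and $\beta$ is polylogarithmic, the assumed number of constraints suffices for every $|T|\le d$.\qed

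\section{Hardness of Learning from Fewer Examples}

We use the usual assumption on sparse noisy parities. It goes back to \cite{Ale03}, and the exponent $d/2$ is supported by sum-of-squares lower bounds \cite{KMOW17}.

\begin{assumption}[Noisy $d$-XOR]\label{ass:xor}
There is a constant $\eta\in(0,1/2)$ such that, for every $c>0$, no polynomial-time algorithm distinguishes the following two cases with advantage $1/2$ for all large $n$. In both cases it receives $n^{d/2-c}$ independent samples $(i_1,\dots,i_d,b)$, with the indices independent and uniform in $[n]$. In the \emph{null} case, $b$ is a uniform sign. In the \emph{planted} case, there is a hidden uniform $x\in\{\pm1\}^n$, and $b$ is $x_{i_1}\cdots x_{i_d}$ flipped with probability $\eta$.
\end{assumption}

\subsection{The reduction: Proof of Theorem~\ref{thm:hard}}

By Lemma~\ref{lem:expand}, there are a label $y$, a set $T$ of $d$ roles and $\rho\in\cS(T)$ such that $\varphi=\one[h=y]$ has $\varphi_T(\rho)\ne0$. This number is an integer. Let $\theta$ be its sign, let $L=|\cY|$, and put $\eps=(1-2\eta)2^{-d}/(4L)$.

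The items form $k$ blocks, each a copy of $[n]$. Index the $d$ entries of an XOR sample by $j\in T$. From a sample $((i_j)_{j\in T},b)$ we make an example as follows. For $j\in T$, role $j$ is played by item $i_j$ of block $j$. For $j\notin T$, it is played by a uniformly random item of block $j$. The label is $y'$ with probability
\[
\frac1L+\frac{\theta b}L\Big(\one[y'=y]-\frac1L\Big).
\]
These probabilities are nonnegative and sum to one.

In the null case the label is uniform and independent of the tuple. Every predictor is then correct with probability exactly $1/L$.

Now consider the planted case. Call item $i$ of block $j$ \emph{inside} if $j\in T$ and $x_i=1$, and \emph{outside} otherwise. With probability $1-o(1)$ the mean of $x$ is $o(1)$, and we assume this. Start from $\rho$ and replace each leaf $j$ by any hierarchy on the inside items of block $j$. Then, for $j=1,\dots,k$ in turn, attach any hierarchy on the outside items of block $j$ as the right child of a new root. Call the result $\tau$.

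For an example $e$, put $z_j=x_{i_j}$ and $U(z)=\{j\in T:z_j=1\}$. By construction, $\tau[e]=(\rho|_{U(z)})^+$. Given $x$, the $z_j$ are independent and have mean $o(1)$. So the classifier $h(\tau[\cdot])$ is correct with probability
\[
\frac1L+\frac{\theta(1-2\eta)}L\,\E\Big[\Big(\varphi\big((\rho|_{U(z)})^+\big)-\frac1L\Big)\prod_{j\in T}z_j\Big]
=\frac1L+\frac{(1-2\eta)\,|\varphi_T(\rho)|}{2^dL}+o(1).
\]
This is at least $1/L+4\eps-o(1)$.

Suppose that a learner as in the theorem exists for some $c\in(0,1)$, which loses no generality. Run it on $(kn)^{d/2-c}$ converted samples, test its predictor on $O(1/\eps^2)$ fresh ones, and accept if the observed accuracy exceeds $1/L+\eps$. By Hoeffding's inequality we can make the acceptance probability at most $0.01$ in the null case and at least $0.65$ in the planted case. For large $n$ we have used fewer than $n^{d/2-c/2}$ samples, which contradicts Assumption~\ref{ass:xor}.\qed

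\subsection{Degrees of the standard queries}\label{sec:examples}

The degree is never more than $k$. To show that it equals $k$, it suffices by Lemma~\ref{lem:expand} to find a label indicator $\varphi$ and a shape $\rho$ with $\varphi_{[k]}(\rho)\ne0$.

\medskip\noindent\textbf{Triplets.} Let $\varphi$ indicate that role $3$ splits off first. For $U\ne[3]$, the first role to split off in $(\rho|_U)^+$ is the largest one outside $U$. The four terms with $3\notin U$ cancel, so $\varphi_{[3]}=\varphi\not\equiv0$.

\medskip\noindent\textbf{Quartets.} Let $\varphi$ indicate the unrooted split $12|34$, and take $\rho=((1,2),(3,4))$. The set $U=[4]$ contributes $1$, and the four sets of size three contribute $-4$ in total. If $|U|\le2$, the two largest roles outside $U$ form one side of the split. The subsets of $\{1,2\}$ then cancel, and $U=\{3,4\}$ contributes $1$. So $\varphi_{[4]}(\rho)=-2$.

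\medskip\noindent\textbf{Best of $k$.} Let $k\ge2$, let $\varphi$ indicate that role $1$ is leftmost, and take any $\rho$ with this property. The nonzero terms are those with $1\in U$, which cancel, and the one with $U=\emptyset$. So $\varphi_{[k]}(\rho)=(-1)^k$.

\medskip\noindent\textbf{Middle of three.} Let $\varphi$ indicate that role $2$ is in the middle, and let $\rho$ have the order $1,3,2$. The nonzero terms come from $\emptyset$, $\{1\}$, $\{1,2\}$ and $\{2,3\}$, and they sum to $-2$.

\medskip\noindent\textbf{Cyclic order.} Write $i\prec j$ if role $i$ is to the left of role $j$. The indicator of the cyclic order $(1,2,3)$ is $\one[1\prec2]+\one[2\prec3]+\one[3\prec1]-1$. So this query has degree $2$.

\end{document}
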